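\documentclass[pre,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{Selfduality for any number of coupled Potts models on the triangular lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the selfdual points of $N$ coupled Potts models with two-spin
interactions on the triangular lattice. The number $N$ and the numbers of states
$q_1,\ldots,q_N$ are arbitrary, and no symmetry between the models is assumed. For
real coupling constants, every selfdual point splits into single models and coupled
pairs, once strongly coupled models have been fused. Complex couplings add one
series, built from four-state models, provided we exclude a degenerate case that
requires both a Boltzmann weight $-1$ and special numbers of states. The same proof
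gives all regular solutions of the Yang--Baxter equation in a tensor product of $N$
Temperley--Lieb algebras. With three-spin interactions, we exhibit a selfdual line
on which all $N$ models are coupled.
\end{abstract}

\maketitle

\section{Introduction}

The $q$-state Potts model \cite{Wu82} gives the weight $1+b\,\delta_{ij}$ to each
edge $\langle ij\rangle$ of a lattice, where $\delta_{ij}$ is one if the two spins
agree and zero otherwise. Its random cluster expansion \cite{FK} defines it for all
$q$ and $b$. On the triangular lattice, duality followed by a star-triangle
transformation maps the model to itself on the curve $b^3+3b^2=q$, along which it
is solvable \cite{BTA}.

Several Potts models coupled through their energy densities are much harder to
treat. On the square lattice they have selfdual manifolds whose dimension grows
with the number $N$ of models, and new critical points have been located on these
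numerically \cite{DJLP,J00,DJNS}. The triangular lattice was studied by Richard,
Jacobsen and Picco \cite{RJP}, who extended the loop mapping of Wu and Lin
\cite{WuLin}. For $N=2$ they found a non-trivial selfdual curve when $q_1=q_2$, and
numerical evidence that there is none when $q_1\ne q_2$. For three identical,
symmetrically coupled models they found that non-trivial solutions require
three-spin couplings, unless $q=0$ or $4$. Larger $N$ was left open.

A parallel line of work concerns integrability. Two coupled models have an
integrable family due to Au-Yang and Perk \cite{AYP}. Martins and Nienhuis
\cite{MN} obtained it from two commuting Temperley--Lieb algebras, and its
continuum limit is analysed in Refs.~\cite{FJ,VJS}. Ref.~\cite{VJS} notes that no
integrable extension to $q_1\ne q_2$ is known. More recent searches treat singly
generated planar algebras \cite{PR} and particular anyonic chains, including
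products of two fusion categories \cite{BCL}. Di Francesco's multi-colour solutions
\cite{DF} reverse the order of the colours from one site to the next, and are not
selfdual in the sense used here. We know of no classification for general $N$,
either of the selfdual points or of the integrable weights.

In this paper we give both. The method is to allow different couplings on the three
edges of a triangle. The enlarged problem is stable under the removal of models,
and can therefore be solved by induction on $N$. The building blocks turn out to be
known $R$-matrices. What is new is the proof that there are no others.

Section~\ref{s2} sets up the equations and states the results. Section~\ref{s3}
shows how a solution splits into factors. Sections~\ref{s4} and \ref{s5} determine
the factors with two models and with three or more. Section~\ref{s6} returns to the
isotropic lattice and treats spectral parameters. Three-spin interactions are added
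in Section~\ref{s7}, and Section~\ref{s8} concludes.

\section{Models with two-spin interactions}
\label{s2}

Label the models by $\mu\in I=\{1,\ldots,N\}$, with $q_\mu\ne0$, and choose square
roots $n_\mu^2=q_\mu$. For $S\subseteq I$ we write $S^c=I\setminus S$, and $q_S$,
$n_S$, $\delta^S_{ij}$ denote products over $\mu\in S$. In subscripts,
juxtaposition means union. The general Hamiltonian and its edge weight are
\begin{equation}
 \beta H=-\sum_{\langle ij\rangle}\sum_{S\ne\emptyset}K_S\,\delta^S_{ij},\qquad
 \exp\Big(\sum_{S\ne\emptyset}K_S\,\delta^S_{ij}\Big)=\sum_S b_S\,\delta^S_{ij},
 \qquad b_\emptyset=1 .
\end{equation}
An edge whose spins agree in exactly the models of $S$ has Boltzmann weight
$\omega_S=\sum_{T\subseteq S}b_T$. As in Ref.~\cite{RJP}, the system is defined by
its cluster expansion. We allow complex $b_S$ and $q_\mu$. The dual couplings are
$q_Sb_{S^c}/b_I$ \cite{DJNS}, so duality is defined when $b_I\ne0$, which we assume.

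\subsection{Mapping to coupled loop models}

Give the three edges of an up-pointing triangle independent weights $b_S/n_S$,
called $x_S$, $y_S$ and $z_S$. A term of the cluster expansion is a triple
$(S_1,S_2,S_3)$ of subsets of $I$. It defines a word $\alpha\in\{1,\ldots,5\}^I$.
The letter of $\mu$ is $i\in\{1,2,3\}$ if $\mu$ lies in $S_i$ only, $4$ if it lies
in none of the sets, and $5$ if it lies in at least two. Up to a common factor, the
vertex weights of the loop model of Refs.~\cite{WuLin,RJP} are
\begin{equation}
 c_\alpha=\sum_{(S_1,S_2,S_3)\to\alpha}n_{S_1\cap S_2\cap S_3}\,
 x_{S_1}y_{S_2}z_{S_3}.
\end{equation}
Let $\bar\alpha$ be $\alpha$ with all letters $4$ and $5$ exchanged. Selfduality
means
\begin{equation}
 c_\alpha=c_{\bar\alpha}\quad\mbox{for all }\alpha. \label{sd}
\end{equation}
For equal weights on the three edges this is the criterion of Ref.~\cite{RJP}. When
all $q_\mu$ are integers $\ge3$, the five link diagrams are independent functions of
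the spins, and (\ref{sd}) is also the criterion in the spin language.

We rescale the first edge so that $x_I=1$ and put $w_S=x_{S^c}$. Then
$y_\emptyset=w_\emptyset=z_\emptyset=1$. A triple of families
$({\bf y},{\bf w},{\bf z})$ with this normalisation that satisfies (\ref{sd}) is
called a {\em solution}.

Take $N$ commuting Temperley--Lieb algebras \cite{TL}, with
$(e_i^\mu)^2=n_\mu e_i^\mu$ and $e_i^\mu e_j^\mu e_i^\mu=e_i^\mu$ for
$\{i,j\}=\{1,2\}$. Set $e^S=\prod_{\mu\in S}e^\mu$ and $R({\bf y})=\sum_Sy_Se^S$.
Then (\ref{sd}) is the Yang--Baxter relation
\begin{equation}
 R_1({\bf y})R_2({\bf w})R_1({\bf z})=R_2({\bf z})R_1({\bf w})R_2({\bf y}).
 \label{yb}
\end{equation}
Indeed, if the letters $1,\ldots,5$ stand for the basis elements
$1,e_1e_2,e_2e_1,e_2,e_1$, the coefficient of $\alpha$ is $c_\alpha$ on the left
and $c_{\bar\alpha}$ on the right. The equations are symmetric under
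${\bf y}\leftrightarrow{\bf z}$.

We shall often use the word with $4$ on $\mu$, $2$ on $B$, $3$ on $C$ and $1$
elsewhere. Its equation is
\begin{equation}
 w_{BC\mu}\,(y_Bz_C-y_{B\mu}z_{C\mu})=
 w_{BC}\,(y_{B\mu}z_C+y_Bz_{C\mu}+n_\mu y_{B\mu}z_{C\mu}). \label{one}
\end{equation}

\subsection{Operations on solutions}

Four operations can be read off from (\ref{yb}).
\begin{enumerate}
\item {\em Restriction.} Setting $e^\mu=0$ for $\mu\notin J$ gives a solution on
$J$, with the same $y_S,w_S,z_S$ for $S\subseteq J$.
\item {\em Product.} Solutions on disjoint sets of models can be multiplied. The
factors are decoupled.
\item {\em Fusion.} Say that $S$ {\em cuts} $V$ if $S\cap V\ne\emptyset,V$. If all
coefficients vanish on the sets that cut $V$, then $V$ acts as one model with
generator $e^V$, loop weight $n_V$ and $q_V$ states.
\item {\em Sign change.} Replacing $(n_\mu,e^\mu)$ by $(-n_\mu,-e^\mu)$ leaves the
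Potts couplings unchanged.
\end{enumerate}

\subsection{Elementary solutions}

For a loop weight $n$, define
\begin{equation}
 \phi(t)=1+nt+t^2,\qquad
 \psi(t)=\frac{t(n+2t)}{2-n^2-nt}=t^2+\frac{nt\,\phi(t)}{2-n^2-nt}.
\end{equation}
The letters $y,w,z$ without subscripts denote the coefficients of a single model.
The elementary solutions are the following, with all denominators non-zero.
\begin{itemize}
\item[(A)] One model, with $w(1-yz)=y+z+nyz$.
\item[(B)] Two models with the same $(n,y,w,z)$ obeying (A), with
$\phi(y)\phi(z)\ne0$ and $y_{12}=\psi(y)$, $w_{12}=\psi(w)$, $z_{12}=\psi(z)$.
\item[(C)] $k\ge3$ models with $n_\mu=-2$ and $R\propto1+uP$, where
$P=\prod_\mu(1+e^\mu)$.
\item[(D)] $k\ge3$ models with $n_\mu=-2$ and
\begin{equation}
 R\propto1+uP+\frac{u}{\kappa-u}E,\qquad E=\prod_\mu e^\mu,\qquad
 \kappa=(-1)^k-2^{k-1}. \label{kappa}
\end{equation}
\end{itemize}
In (C) and (D), the families ${\bf y},{\bf w},{\bf z}$ correspond to the arguments
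$u$, $u+v$, $v$.

With $n=2\cos\gamma$ and $y=\sin u/\sin(\gamma-u)$ one has
$\psi(y)/y=-\cos(\gamma-u)/\cos(2\gamma-u)$. Thus (B) is the solution of
Ref.~\cite{AYP}, in the form of solution II of Ref.~\cite{MN}. Type (C) is Yang's
$R$-matrix \cite{Yang} in dimension $2^k$, and (D) is the orthogonal $R$-matrix of
Ref.~\cite{ZZ} or its symplectic version. The computations below also verify that
all four solve (\ref{sd}).

There is also an {\em idle} solution, $R({\bf w})=1$. In that case (\ref{yb}) says
exactly that $R({\bf y})R({\bf z})=1$.

\subsection{Classification}

For the isotropic lattice, call a non-empty $V\subseteq I$ {\em exceptional} if
\begin{equation}
 \omega_S=\pm1\mbox{ for all }S\subseteq V,\qquad\mbox{and}\qquad b_V^2=q_V .
\end{equation}
Since $b_V=\sum_{S\subseteq V}(-1)^{|V\setminus S|}\omega_S$, this needs two things
at once. Some Boltzmann weight must equal $-1$, and $q_V$ must be the square of an
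even integer between $2$ and $2^{|V|}$. So there is no exceptional set when the
$K_S$ are real, whatever the $q_\mu$. There is none for generic $q_\mu$, whatever
the $b_S$.

\begin{theorem} \label{t1}
Consider an isotropic selfdual point with no exceptional set. Then the models can
be fused into blocks in such a way that the system is a product of decoupled
factors of the following kinds.
\begin{itemize}
\item[I.] One block with $Q$ states and coupling $b$, where $b^3+3b^2=Q$.
\item[II.] Two blocks, each with $Q$ states and coupling $b$, and with joint
coupling $b'$, where
\begin{equation}
 b^3+6b^2+3Qb+Q(Q-2)=0,\qquad b'=\frac{Q-b^2}{2+b}. \label{rjp}
\end{equation}
\item[III.] $k\ge3$ blocks, each with four states. With $\kappa$ as in
(\ref{kappa}), the coupling of a union of $j$ blocks is
\begin{equation}
 b_{(j)}=(-2)^j\frac{\kappa}{\kappa+3}\quad(1\le j<k),\qquad
 b_{(k)}=(-2)^k\frac{\kappa+3/2}{\kappa+3}. \label{III}
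\end{equation}
\end{itemize}
Conversely, all such products are selfdual. If the $K_S$ are real, only kinds I and
II occur.
\end{theorem}

Equation (\ref{rjp}) is the curve of Ref.~\cite{RJP}.

We deduce Theorem~\ref{t1} from an anisotropic statement. Define a {\em block} of a
solution to be a minimal non-empty set $V$ with $w_V\ne0$. The solution is
{\em admissible} if
\begin{itemize}
\item[(i)] $y_S=z_S=0$ whenever $\emptyset\ne S\subsetneq V$ for a block $V$;
\item[(ii)] $y_Vz_V\ne0,1$ for every block;
\item[(iii)] either ${\bf y}={\bf z}$, or $\phi(y_V)\phi(z_V)\ne0$ for every block
(with $n=n_V$ in $\phi$).
\end{itemize}
These conditions are preserved by restriction and by fusing a block.

\begin{theorem} \label{t2}
The blocks of an admissible solution are disjoint and can be fused. After fusion
and sign changes, the solution is a product of factors (A)--(D) on the blocks, and
of one idle factor on the remaining models, if there are any.
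\end{theorem}

An admissible solution of this form will be called {\em standard}.

\section{Splitting a solution into factors}
\label{s3}

We prove Theorem~\ref{t2} by induction on $N$. A solution without blocks is idle.
For $N=1$ the only equation is (A). From here to the end of Section~\ref{s5} we
therefore consider an admissible solution with $N\ge2$ and at least one block, and
assume the theorem for fewer models. In particular, all proper restrictions are
standard.

With $s=yz$, relation (A) gives
\begin{equation}
 w-y=\frac{z\phi(y)}{1-s},\quad
 \frac{w-z}{y}=1+nz+wz=\frac{\phi(z)}{1-s},\quad
 w+n=\frac{y+z+n}{1-s},\quad
 \phi(w)=\frac{\phi(y)\phi(z)}{(1-s)^2}. \label{id}
\end{equation}

\subsection{Two properties of standard solutions}

Let $m_U=\sum_{S\cup T=U}n_{S\cap T}\,x_Sz_T$ be the coefficient of $e^U$ in
$R({\bf x})R({\bf z})$. It is multiplicative over the factors of a product.

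\begin{lemma} \label{l1}
Consider a standard solution with at least one block, its blocks being fused.
\begin{itemize}
\item[(a)] If $\mu$ belongs to an elementary factor $L$, then
$z_{L\setminus\mu}\ne y_\mu z_L$.
\item[(b)] There is a proper subset $U$ with $m_U\ne0$. If there are at least two
factors, $U$ can be taken non-empty, unless every factor is of type (A) with
$\phi(z)=0$.
\end{itemize}
\end{lemma}

\pf We work within one factor $L$ and put $L'=L\setminus\mu$. For type (A),
statement (a) is condition (ii), and we have $m_\emptyset=w\ne0$ and
$m_\mu=\phi(z)/(1-s)$.

For types (B)--(D), the numbers $y_{L'},w_{L'},z_{L'},\phi(y),\phi(z)$ are
non-zero. If $z_{L'}=yz_L$, then $z_L\ne0$, while (\ref{one}) with $B=\emptyset$,
$C=L'$ gives $w_{L'}z_L\phi(y)=0$. This contradiction proves (a). Next,
$m_\mu=w_Lz+w_{L'}(1+nz)$, and (\ref{one}) with $B=L'$, $C=\emptyset$ reads
$y_{L'}(w_L-zw_{L'})=y_Lm_\mu$. If $m_\mu$ vanished, we would get $w_L=zw_{L'}$ and
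hence $m_\mu=w_{L'}\phi(z)\ne0$. So $m_\mu\ne0$.

For the idle factor, $m_U=0$ unless $U=L$, and $m_L=\sum_Tn_Tz_T$ is non-zero
because $R({\bf z})$ is invertible. Choosing in each factor one of the sets just
found gives (b). \epf

\subsection{The blocks are disjoint}

Suppose two distinct blocks $V,V'$ meet. By induction $V\cup V'=I$. A block
disjoint from $V$ would lie strictly inside $V'$, so every other block $V''$ meets
$V$, and likewise $V'$. Hence $V''\cup V=V''\cup V'=I$, that is,
$(V'')^c\subseteq V\cap V'$. Repeating the argument with the pair $V'',V$ shows
that any two blocks meet.

By induction, a proper subset with $w_S\ne0$ is a disjoint union of blocks. Thus
${\bf x}$ is supported on $\emptyset$, $I$ and the complements of blocks. Putting
$F(J)=\sum_{T\subseteq J}n_Tx_T$, we obtain
\begin{equation}
 F(V)-F(V\cap V')=n_{V\setminus V'}\,w_{V'}\ne0. \label{F}
\end{equation}

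Now use condition (i). The word with $2$ on $V\setminus V'$, $3$ on $V'\setminus V$
and $5$ on $V\cap V'$ has weight $y_Vz_{V'}F(V\cap V')$. Its dual has weight zero,
since $y_{V\setminus V'}=0$. The word with $5$ on $V$ and $4$ on $V^c$ has weight
$y_Vz_VF(V)$, since $x_V=w_{V^c}=0$. Its dual also has weight zero, since
$S_2,S_3\subseteq V^c\subsetneq V'$ must both be empty. So both terms on the left
of (\ref{F}) vanish, a contradiction.

\subsection{The blocks can be fused}

Let $V$ be a block and $J=V^c$. We know that ${\bf w}$, and hence ${\bf x}$,
vanishes on the sets that cut $V$. If $J$ is empty, the same holds for ${\bf y}$
and ${\bf z}$ by (i). Otherwise, restriction to $S\cup V$ shows that it holds for
every cutting set $S$, except possibly $S=J\cup D$ with
$\emptyset\ne D\subsetneq V$. Suppose $y_{JD}\ne0$.

For $U\subsetneq J$, take the word with $1$ on $V\setminus D$, $5$ on $D\cup U$ and
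$2$ on $J\setminus U$. A non-zero term has $S_1\supseteq V$. It has
$S_3\cap V=\emptyset$, because $S_3$ contains neither $J$ nor $V$. This forces
$S_2=J\cup D$. The weight is therefore $y_{JD}\,m^J_U$, where $m^J$ refers to the
restriction to $J$. The dual word has weight zero, since $S_1$ would cut $V$. Hence
$m^J_U=0$ for all $U\subsetneq J$. By Lemma~\ref{l1}(b) the restriction to $J$ is
idle, so $\sum_{T\subseteq J}z_Te^T$ is invertible.

For $U\subseteq J$, now take the word with $4$ on $V\setminus D$, $5$ on $U$ and
$2$ elsewhere. Its weight is $y_{JD}\,m_U$. In the dual word,
$S_1,S_3\subseteq V\setminus D$ must both be empty, so that weight is zero. Hence
\[
 \Big(\sum_{S\subseteq J}x_Se^S\Big)\Big(\sum_{T\subseteq J}z_Te^T\Big)=0 .
\]
This gives $x_J=w_V=0$, a contradiction. The same argument applies to ${\bf z}$.

So every block can be fused. If some block has more than one element, fusion lowers
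$N$ and we are done. From now on the blocks are single models.

\subsection{Rigidity of products}

\begin{lemma} \label{l2}
Suppose the solution agrees on all proper subsets with a standard solution
$({\bf y}^0,{\bf w}^0,{\bf z}^0)$ that has at least two factors. Put
$\xi=w_I-w^0_I$, $\eta=y_I-y_I^0$ and $\zeta=z_I-z_I^0$. If $\xi=0$, then
$\eta=\zeta=0$. Moreover $\xi=0$ if $N\ge3$ or if there is an idle factor.
\end{lemma}

\pf Let $S,T,U$ be non-empty proper subsets. We subtract the equations of the two
solutions, first for the word of the triple $(\emptyset,S,T)$, then for the word
with $5$ on $U$ and $2$ on $U^c$. This gives
\begin{eqnarray}
 \xi\,(y_Sz_T-y_{T^c}z_{S^c})&=&0, \label{T1}\\
 \xi\,(y_{U^c}-y_Iz_U)&=&\eta\,m^0_U. \label{T2}
\end{eqnarray}

Let $\xi=0$. Then (\ref{T2}) and Lemma~\ref{l1}(b) give $\eta=0$, unless all
factors are of type (A) with $\phi(z)=0$. In that case ${\bf y}={\bf z}$ by (iii),
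and (\ref{id}) gives $m^0_I=0$ and $w_\mu+n_\mu=-1/y_\mu$. The word $5\cdots5$ then
yields $\eta^2\prod_\mu(w_\mu+n_\mu)=0$, so again $\eta=0$. Similarly $\zeta=0$.

Let $\xi\ne0$, and let $\mu$ lie in an elementary factor $L$. We derive
$z_{L\setminus\mu}=y_\mu z_L$, which contradicts Lemma~\ref{l1}(a).

If $N\ge3$ and there is no idle factor, pick $\nu\notin L$. Apply (\ref{T1}) with
$T=\{\nu\}$ to $S=\{\nu\}$ and to $S=\{\mu,\nu\}$. With
$\lambda=y_{I\setminus\nu}z_{L^c\setminus\nu}$, we get
$0\ne y_\nu z_\nu=\lambda z_L$ and $y_\mu y_\nu z_\nu=\lambda z_{L\setminus\mu}$.
The required relation follows.

If there is an idle factor, then $m^0_\mu=0$, so (\ref{T2}) gives
$y_{I\setminus\mu}=y_Iz_\mu$. Equation (\ref{T1}) with $T=\{\mu\}$ now shows that
$y_S=y_Iz_{S^c}$ for all $S\ne\emptyset$. In particular $y_I\ne0$, since
$y_\mu\ne0$. The left side of (\ref{T2}) vanishes for every $U$, so $\eta=0$ by
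Lemma~\ref{l1}(b), and ${\bf y}$ is a product. Comparing $S=L^c$ with
$S=L^c\cup\{\mu\}$ gives the required relation. \epf

Call two blocks {\em linked} if $w_{\mu\nu}\ne w_\mu w_\nu$. In a standard
solution, two blocks are linked exactly when they lie in the same factor.

Let $J$ be a connected component of the graph of links, and suppose $J\ne I$. Each
factor of a proper restriction lies in $J$ or in $J^c$. So the solution agrees on
all proper subsets with the product of its restrictions to $J$ and $J^c$. By
Lemma~\ref{l2} it equals that product. (For $N=2$ and two unlinked blocks, $\xi=0$
by definition.)

It remains to treat the case where every model is a block and the graph of links is
connected.

\section{Two coupled models}
\label{s4}

Let $N=2$, with single-model data $(n,y,w,z)$ and $(n',y',w',z')$. Write
$w_{12}=ww'+\xi$, $y_{12}=yy'+\eta$ and $z_{12}=zz'+\zeta$, where $\xi\ne0$.

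By (A), $c_{54}=ww'+\xi yz$ and $c_{45}=ww'+\xi y'z'$. Hence $yz=y'z'=s$. The two
equations (\ref{one}) with $|B|=1$ become
\begin{equation}
 \xi\,yy'(1-s)=\eta\,[w'(w-z)+s\xi]=\eta\,[w(w'-z')+s\xi]. \label{p1}
\end{equation}
So $\eta\ne0$ and $w'z=wz'$. Likewise $\zeta\ne0$ and $w'y=wy'$. Multiplying the
last two equalities gives $w'^2=w^2$. After a sign change we thus have
$(y',w',z')=(y,w,z)$, and (A) forces $n'=n$. Linked blocks therefore have the same
number of states.

The remaining equation is $c_{55}=c_{44}$. Expanding around the decoupled solution
and using (\ref{id}), it reads
\begin{equation}
 \xi\,(y_{12}z_{12}-1)+\frac{\eta\,\phi(z)^2+\zeta\,\phi(y)^2}{(1-s)^2}
 +\eta\zeta\,(w+n)^2=0. \label{p2}
\end{equation}
If $\phi(y)\phi(z)=0$, then $y=z=w$ by (iii) and (\ref{id}), and (\ref{p1}) gives
$y_{12}=z_{12}=1$. The left side of (\ref{p2}) is then $\eta^2/y^2\ne0$. So
$\phi(y)\phi(z)\ne0$.

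We may now define $h\ne w$ by the first of the equations
\begin{equation}
 \xi=\frac{w\phi(w)}{h-w},\qquad \eta=\frac{y\phi(y)}{h-y},\qquad
 \zeta=\frac{z\phi(z)}{h-z}. \label{h}
\end{equation}
By (\ref{id}), the other two are equivalent to (\ref{p1}) and to its image under
${\bf y}\leftrightarrow{\bf z}$. Multiplied by $(h-y)(h-w)(h-z)/\phi(w)$, the left
side of (\ref{p2}) becomes
\begin{eqnarray*}
 &&(s^2-1)w(h-y)(h-z)+(h-w)\big[y\phi(z)(h-z)+z\phi(y)(h-y)+s(y+z+n)^2\big]\\
 &&\qquad{}+sw\big[z\phi(y)(h-z)+y\phi(z)(h-y)+\phi(y)\phi(z)\big].
\end{eqnarray*}
By (\ref{id}), this quadratic in $h$ vanishes at $h=w$. Its leading coefficient is
$ns(1-s)$ and its constant term is $ws(1-s)(2-n^2)$. It therefore equals
\begin{equation}
 s(1-s)(h-w)(nh+n^2-2).
\end{equation}
Hence $h=(2-n^2)/n$, and (\ref{h}) is solution (B).

\section{Three or more coupled models}
\label{s5}

Let $N\ge3$. Since the graph of links is connected, we can choose signs so that all
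models have the same $(n,y,w,z)$. Linked pairs have the coefficients $Y=\psi(y)$,
$W=\psi(w)$ and $Z=\psi(z)$, which differ from $y^2$, $w^2$ and $z^2$.

\subsection{The obstruction for three models}

Put $M=Yz+yZ+nYZ$. Substituting $\psi$ and using $y+z=w(1-s)-ns$, we find
\begin{equation}
 M=-\Lambda(w+n),\qquad s-YZ=\Lambda(n^2-1+nw),\qquad
 \Lambda=\frac{(n^2-4)\,s(1-s)}{(2-n^2-ny)(2-n^2-nz)}. \label{Lam}
\end{equation}

Take $N=3$. Suppose first that model $1$ is linked to $2$ and $3$, but that $2$ and
$3$ are not linked. With the help of (\ref{one}),
\[
 c_{542}-c_{452}=z\,(y_{13}-y_{23})\,(w_{123}-w_{13}w_{23}/w),
\]
so $w_{123}=wW$. On the other hand, (\ref{one}) with $\mu=2$, $B=\{1\}$, $C=\{3\}$
gives
\[
 w_{123}(y-Yz)=W(Y+yz+nYz)=W^2(y-Yz)/w .
\]
Here $y\ne Yz$, by Lemma~\ref{l1}(a) with ${\bf y}$ and ${\bf z}$ exchanged. Since
$W\ne w^2$, it follows that $W=w_{123}=0$. Then $w=-n/2$, and $\phi(w)\ne0$ implies
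$n^2\ne4$. So $M\ne0$ by (\ref{Lam}). But (\ref{one}) with $\mu=1$, $B=\{2\}$,
$C=\{3\}$ reads $0=w^2M$. This case is therefore impossible.

So all three pairs are linked. Let $M'$ be the coefficient of $e^{\{1,2\}}$ in
$R({\bf y})R({\bf z})$. Then
\[
 c_{554}=w_{123}YZ+2WM+wM',\qquad c_{445}=w_{123}\,s+wW(1-s).
\]
The two-model equation $c_{55}=c_{44}$ gives $M'=W(1-YZ)-2wM$, and (\ref{one})
gives $w_{123}(s-YZ)=WM$. Therefore
\begin{equation}
 c_{554}-c_{445}=(W-2w^2)M+wW(s-YZ)=n\,\Lambda\,(w^2-W). \label{obs}
\end{equation}
This vanishes only if $n^2=4$.

For larger $N$, we apply these two conclusions to each connected triple. The graph
of links is then complete, and $n^2=4$.

\subsection{Four-state models}

Choose $n=-2$, so that $\phi(t)=(1-t)^2$ and $\psi(t)=t$. Relation (A) is solved by
\[
 y=\frac{u}{1+u},\qquad z=\frac{v}{1+v},\qquad w=\frac{u+v}{1+u+v},\qquad
 uv(u+v)\ne0 .
\]
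We claim that $(y_S,w_S,z_S)=(y,w,z)$ for every non-empty proper $S$. For $N=3$
this follows from $\psi(t)=t$. For $N\ge4$, each restriction to $N-1$ models is of
type (C) or (D). The claim thus holds for $|S|\le N-2$, and we must exclude type
(D).

Suppose the restriction to $J=I\setminus\mu$ is of type (D). Then $y_J=y+\eta$ and
$w_J=w+\xi$, with $\eta=y/(\kappa-u)$ and $\xi=w/(\kappa-u-v)$. Equation
(\ref{one}) for a model $\nu\in J$, with $B=J\setminus\nu$ and $C=\{\mu\}$, gives
$w_{I\setminus\nu}=w_I$. Hence $w_I=w+\xi'$, where $\xi'$ is $0$ or $\xi$. Take the
word $\alpha$ with $5$ on two models of $J$, $2$ on the rest of $J$ and $4$ on
$\mu$. Then
\[
 c_\alpha=w_I(y-\eta)z+w(y+\eta-yz),\qquad c_{\bar\alpha}=y\,[w_Iz+w_J(1-z)] .
\]
Since $w\eta-y\xi=-v\eta\xi$, their difference is $-z\eta(\xi+\xi')\ne0$. This
proves the claim.

Only the top coefficients are now unknown. Up to normalisation, and with new
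unknowns $\xi,\eta,\zeta$,
\[
 R({\bf x})=\xi+(u+v)P+E,\qquad R({\bf y})=1+uP+\eta E,\qquad
 R({\bf z})=1+vP+\zeta E .
\]
Each of the $27$ terms of the triangle weight is the $N$th tensor power of a
single-model weight, in which every edge carries $1$, $e$ or $p=1+e$. Write $[a]$
for the letter $a$. A weight with at least two edges $p$ is selfdual, and so is
$(e,1,1)$. The others, in any order of the edges, are
\begin{eqnarray*}
 &&(p,1,1)\to[i]+[4],\qquad (e,p,1)\to[i]+[5],\qquad (1,1,1)\to[4],\\
 &&(e,e,1)\to[5],\qquad (e,e,p)\to-[5],\qquad (e,e,e)\to-2[5],
\end{eqnarray*}
where $i$ is the edge carrying the first entry. So (\ref{sd}) holds exactly when
the powers of $[i]+[4]$ and $[i]+[5]$ have equal coefficients for each $i$, and the
powers of $[4]$ and $[5]$ do too. For $i=1$ this is automatic. With
$\epsilon=(-1)^N$, the other conditions are
\begin{eqnarray}
 &&u\xi=\eta\,(u+v+v\xi),\qquad v\xi=\zeta\,(u+v+u\xi), \label{q1}\\
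 &&\xi=\eta(1+\epsilon v)+\zeta(1+\epsilon u)
 +\eta\zeta\,[\xi+\epsilon(u+v)+(-2)^N]. \label{q2}
\end{eqnarray}
If $\xi=0$, then $\eta=\zeta=0$, which is (C). Otherwise write
$\xi=(u+v)/(\kappa-u-v)$ with $\kappa$ unknown. Then (\ref{q1}) gives
$\eta=u/(\kappa-u)$ and $\zeta=v/(\kappa-v)$, and (\ref{q2}) reduces to
$uv\,[2\epsilon\kappa-2+(-2)^N]=0$. This is (D), and the proof of
Theorem~\ref{t2} is complete.

\section{Selfdual points and integrable weights}
\label{s6}

\subsection{The isotropic lattice}

We now prove Theorem~\ref{t1}. An isotropic selfdual point is a solution with
$y_S=z_S=b_S/n_S$ and $w_S=y_{S^c}/y_I$. We first check that it is admissible.

Restrict to a block $V$, and take complements in $V$. The first edge then has only
the two coefficients $x_V=1$ and $x_\emptyset=w_V$. Let $g_U$ be the coefficient of
$e^U$ in $R({\bf y})^2$. Equations (\ref{sd}) become
\begin{eqnarray*}
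 &&g_U=0\quad\mbox{for }\emptyset\ne U\ne V,\qquad g_V=w_V(1-y_V^2),\\
 &&y_Sy_T=y_{S^c}y_{T^c}\quad\mbox{for }(S,T)\ne(\emptyset,\emptyset),(V,V).
\end{eqnarray*}
If $y_V^2=1$, then $R({\bf y})^2=1$. The eigenvalues of $R({\bf y})$ are the
$\omega_S$, so $V$ would be exceptional. Hence $y_V^2\ne1$. If $y_T\ne0$ for some
non-empty $T\subsetneq V$, the choices $S=T$ and $S=\emptyset$ would give
$y_V^2=1$. So (i) holds. Finally, $y_V=0$ would now give $w_V=g_V=0$. Thus (ii)
holds, and (iii) is immediate.

Theorem~\ref{t2} applies. There is no idle factor, since $w_I=1/y_I\ne0$. Each
factor $L$ is itself isotropic, so $w=y_{L\setminus\mu}/y_L$. There are four cases.
\begin{enumerate}
\item For (A), $w=1/y$ gives $b^3+3b^2=Q$, where $b=ny$ and $Q=n^2$. This is kind
I.
\item For (B), put $b'=n^2y_{12}$. Relation (A) with $w=y/y_{12}$ gives
$b'(2+b)=Q-b^2$. Here $b\ne-2$, since otherwise $Q=4$ and the block is exceptional.
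The relation $y_{12}=\psi(y)$ gives $b'(2-Q-b)=b(Q+2b)$. Eliminating $b'$ yields
(\ref{rjp}). In particular, the curve of Ref.~\cite{RJP} lies in the integrable
family of Ref.~\cite{AYP}.
\item For (C) we would need $w=1$, which is impossible.
\item For (D), $u=v$ and $w=y/y_L$ give $u=\kappa/3$. Then $R({\bf x})$ and
$R({\bf y})$ are both proportional to $1+\frac{\kappa}{3}P+\frac12E$. The point is
thus isotropic, and its couplings are (\ref{III}).
\end{enumerate}
The last case also shows that kind III is selfdual. Kinds I and II are selfdual by
Refs.~\cite{BTA,RJP}, and products of solutions are solutions.

In kind III, one block has the Boltzmann weight $(3-\kappa)/(3+\kappa)$. This is
negative, since $\kappa\le-5$, so kind III cannot occur for real $K_S$. For
example, $k=3$ gives $(b_{(1)},b_{(2)},b_{(3)})=(-5,10,-14)$. Theorem~\ref{t1} is
proved.

If the couplings are symmetric under permutations of the models, then so are the
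partition into blocks and the graph of links. We obtain the extension to all $N$ of
the three-model result of Ref.~\cite{RJP}.

\begin{corollary}
Take $N\ge3$ identical, symmetrically coupled models with $q\ne0,4$. Assume that no
Boltzmann weight equals $-1$, or that no power $q^l$ with $1\le l\le N$ is the
square of an even integer between $2$ and $2^l$. Then at every isotropic selfdual
point the models are either decoupled or fused into one $q^N$-state model.
\end{corollary}

The second assumption holds, for instance, for $q=3$, for $0<q\le1$ and for $q>4$.

\subsection{Solutions with spectral parameters}

\begin{corollary}
Let $R(t,t')=\sum_Sr_S(t,t')e^S$ be analytic near a point $(t_0,t_0)$, with
$R(t,t)=1$, and suppose that
\[
 R_1(t_1,t_2)R_2(t_1,t_3)R_1(t_2,t_3)=R_2(t_2,t_3)R_1(t_1,t_3)R_2(t_1,t_2).
\]
Then, up to normalisation, fusion and sign changes, $R$ is a product of matrices of
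the forms (A)--(D), and acts trivially on any remaining models. This holds for all
non-zero $q_\mu$.
\end{corollary}

\pf Normalise $r_\emptyset=1$. For generic $(t_1,t_2,t_3)$ near $(t_0,t_0,t_0)$,
the three matrices have the same support, and their other coefficients are small.
They therefore form an admissible solution, and the idle factor is the identity.
Theorem~\ref{t2} leaves finitely many choices of blocks, factors, types and signs.
Each choice is expressed by polynomial relations among the $r_S$. By analyticity,
one of these sets of relations holds identically. \epf

In particular, there is no such $R$-matrix coupling two models with $q_1\ne q_2$,
other than the fused one. For $N\ge3$ and $q\ne0,4$, every permutation-symmetric
one is decoupled or fused. The coupled square-lattice models of
Refs.~\cite{DJLP,J00} thus admit no further symmetric $R$-matrix of this form.

\section{Two and three-spin interactions}
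\label{s7}

The obstruction disappears if we add terms $-L_S\delta^S_{ijk}$ to $\beta H$ on the
up-pointing triangles. Let $N\ge2$, $q_\mu\ne2$ and $\rho_\mu=1-q_\mu/2$. Keep only
the couplings of single models and those of the whole set $I$. We show that the
line
\begin{equation}
 {\rm e}^{K_\mu}=\rho_\mu,\qquad {\rm e}^{L_\mu}=\rho_\mu^{-2},\qquad
 {\rm e}^{3K_I+L_I}=3\,{\rm e}^{K_I}-2 \label{line}
\end{equation}
is selfdual.

For one model, expand the triangle weight on the five link diagrams, with
coefficients $f_1,\ldots,f_5$. Selfduality is the condition $f_5=qf_4$
\cite{WuLin}. Let two edges carry $1-\frac q2\delta$, let the third carry any
$a+a'\delta$, and take ${\rm e}^L=\rho^{-2}$. Then $f_4=a$ and
$f_1+f_2+f_3=a'-qa$. The weight of three equal spins is $f_1+\cdots+f_5=a+a'$. So
$f_5=qa$, and the weight is selfdual.

In the coupled system, the edge weight is
$\prod_\mu(1-\frac{q_\mu}2\delta^\mu_{ij})+t\,\delta^I_{ij}$, where
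$t=\rho_I({\rm e}^{K_I}-1)$ and $\rho_I=\prod_\mu\rho_\mu$. Set $L_I=0$ for the
moment. The terms of order $0$ and $1$ in $t$ of the triangle weight are products
of the single-model weights just considered, so their sum is selfdual.

The full weight, including $L_I$, differs from this sum by a multiple of
$\delta^I_{ijk}$. When the three spins agree in every model, the full weight is
$\rho_I{\rm e}^{3K_I+L_I}$ and the sum is $\rho_I(3{\rm e}^{K_I}-2)$. The multiple
therefore vanishes on (\ref{line}), as required.

All couplings on this line are real when $0<q_\mu<2$ and ${\rm e}^{K_I}>2/3$. For
$N=2$ and $3$, its point ${\rm e}^{K_I}=-2$, $L_I=0$ gives the solutions with
$b_1=-q/2$ of Ref.~\cite{RJP}.

\section{Conclusion}
\label{s8}

With real two-spin couplings, selfduality on the triangular lattice never couples
more than two fused blocks, however many Potts models are present. The obstruction
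is already visible for three blocks, in Eq.~(\ref{obs}). It vanishes only for
four-state blocks, where the solutions are the rational $R$-matrices in dimension
$2^k$.

Some cases are not classified here. These are the points with an exceptional set,
the limits $q_\mu\to0$ and $b_I\to0$, and general three-spin couplings. Our
equations are those of the random cluster model. For Ising spins the five link
diagrams are linearly dependent, which allows further solutions such as the
Ashkin--Teller line. We make no claim about the critical behaviour at the points
found.

A natural next step is to combine duality with a permutation of the models, which
would bring in the solutions of Ref.~\cite{DF}.

\end{document}
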